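\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title[Fractional $p$-Laplacian problems without Morse theory]{Existence results for fractional \\ $p$-Laplacian problems without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iannizzotto, Liu, Perera and Squassina on non-zero solutions of $p$-superlinear fractional $p$-Laplacian problems, including the cases of resonance at zero. Critical groups are replaced by a modification of the energy near the origin and one explicit odd map. We also give short proofs of their $L^\infty$-bound and of their three solutions theorem, under weaker hypotheses.
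\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\footnotesize
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{General overview}
Fix a bounded domain $\Omega\subset\R^N$ and numbers $0<s<1<p<\infty$. The Dirichlet problem for the fractional $p$-Laplacian,
\begin{equation}\label{prob}
\begin{cases}
(-\Delta)_p^s\,u=f(x,u) & \text{in $\Omega$}\\
u=0 & \text{in $\R^N\setminus\Omega$,}
\end{cases}
\end{equation}
was studied through Morse theory by {\sc Iannizzotto, Liu, Perera \& Squassina} \cite{ILPS}. Their paper treats several classes of reactions. We regard as its main theorem the result on the {\em $p$-superlinear case} \cite[Theorem 4.1]{ILPS}, where $f(x,t)=\lambda|t|^{p-2}t+g(x,t)$ and $g$ satisfies the Ambrosetti-Rabinowitz condition. It gives a non-zero solution for every $\lambda\in\R$. If $\lambda$ is one of the variational eigenvalues $\lambda_k$, the primitive $G$ of $g$ is required to have a sign, but only for small $|t|$.

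For the Laplacian, such results follow from local linking with respect to eigenspaces, see {\sc Li \& Willem} \cite{LW}. For $p\ne2$ the eigenspaces are replaced by cones, attached to the eigenvalues that {\sc Perera} \cite{P} defined through the index of {\sc Fadell \& Rabinowitz} \cite{FR}. Using these cones, {\sc Degiovanni \& Lancelotti} \cite{DL} gave a minimax proof for the $p$-Laplacian under a global sign condition on $G$. {\sc Degiovanni, Lancelotti \& Perera} \cite{DLP} reached local sign conditions by means of critical groups, and \cite{ILPS} follows their scheme. The recent abstract version of {\sc Mercuri \& Perera} \cite[Theorems 2.29, 2.30]{MP} is Morse-theoretic as well, and we know of no proof of the full theorem along other lines.

The proof in \cite{ILPS} combines a De Giorgi iteration with four imported results: the homotopy invariance of critical groups of $C^1$ functionals, the non-vanishing of a critical group under a cohomological local splitting, the value of the index of the cones at the eigenvalues themselves, and the Second Deformation Theorem. We use none of these. Apart from basic facts on fractional Sobolev spaces, our proof needs only the monotonicity and suspension properties of the index, the deformation across an interval of regular values, and the contractibility of the unit sphere.

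The idea is as follows. If $0$ is the only solution, we can modify the energy near $0$, without creating critical points, so that it has strict signs on two spheres inside two cones. Only regular levels are then involved, and the cones may be taken strictly between $\lambda_k$ and $\lambda_{k+1}$, where their index is $k$ by definition. One formula now produces an odd map from a set of index $k+2$ into a set of index $k+1$, which is impossible. The same argument covers every $\lambda$ and both sign conditions.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{prelim} fixes the notation and states the standard facts that we use.
\item Section \ref{bounds} obtains a smallness estimate (Lemma \ref{small}) from a differential inequality. As a by-product we recover \cite[Theorem 3.1]{ILPS} for all subcritical exponents.
\item Section \ref{super} proves the main theorem (Theorem \ref{main}).
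\item Section \ref{coercive}, a complement which is not needed for the main theorem, proves the three solutions theorem \cite[Theorem 5.3]{ILPS} without its regularity assumption.
\end{itemize}
The other results of \cite{ILPS}, in particular those on asymptotically $p$-linear problems, are not discussed here.

\section{Preliminaries}\label{prelim}

\noindent
For a functional $J$ we write $J^c=\{J\le c\}$, and $K(J)$ for its critical set. The closed ball of radius $\rho$ about $0$ is $B_\rho$, the norm of $L^\nu(\Omega)$ is $\|\cdot\|_\nu$, and $t^\pm=\max\{\pm t,0\}$. The letter $C$ stands for various positive constants. Conditions involving $x$ are meant for a.e.\ $x\in\Omega$.

\subsection{Variational setting}
Let $X$ be the space of functions in $W^{s,p}(\R^N)$ that vanish a.e.\ outside $\Omega$, normed by
\[\|u\|^p=\int_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\dx\,{\rm d}y.\]
It is a uniformly convex Banach space, compactly embedded in $L^\nu(\Omega)$ for $1\le\nu<p^*_s$, where $p^*_s=Np/(N-sp)$ if $sp<N$ and $p^*_s=\infty$ otherwise (see \cite{DPV}). The functional $\|u\|^p/p$ is of class $C^1$, with derivative
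\[\langle A(u),v\rangle=\int_{\R^{2N}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+sp}}\dx\,{\rm d}y.\]
If $\theta:\R\to\R$ is non-decreasing and $1$-Lipschitz with $\theta(0)=0$, then comparing integrands gives $\theta(u)\in X$ and
\begin{equation}\label{test}
\|\theta(u)\|^p\le\langle A(u),\theta(u)\rangle.
\end{equation}
For a Carath\'eodory function $f$ of subcritical growth we set $F(x,t)=\int_0^tf(x,\tau)\,{\rm d}\tau$. By a {\em solution} of \eqref{prob} we mean a critical point of
\[\Phi(u)=\frac{\|u\|^p}{p}-\int_\Omega F(x,u)\dx.\]
We say that $J\in C^1(X)$ satisfies {\bf PS} if every sequence with $J(u_n)$ bounded and $J'(u_n)\to0$ has a convergent subsequence.

\begin{lem}\label{bps}
Let $J(u)=\|u\|^p/p-P(u)$ with $P\in C^1(L^r(\Omega))$, $1<r<p^*_s$. Then every bounded sequence in $X$ with $J'(u_n)\to0$ has a convergent subsequence.
\end{lem}
\begin{proof}
Along a subsequence, $u_n\rightharpoonup u$ in $X$ and $u_n\to u$ in $L^r(\Omega)$. By convexity,
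\[\|u_n\|^p-\|u\|^p\le p\langle A(u_n),u_n-u\rangle=p\langle J'(u_n)+P'(u_n),u_n-u\rangle\to0,\]
and uniform convexity gives $u_n\to u$.
\end{proof}

\subsection{Index and eigenvalues}
Let $i$ be the $\Z_2$-cohomological index of \cite{FR}, defined on paracompact spaces with a free involution and normalized by $i(\emptyset)=0$, $i(S^{k-1})=k$. We use two of its basic properties (see \cite{FR} and \cite[Proposition 2.12]{PAO}).

\begin{prop}\label{index}
\begin{itemize}
\item[$(i)$] If there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$.
\item[$(ii)$] Let $M\not\ni0$ be a non-empty symmetric subset of a Banach space. Its suspension, that is, $M\times[-1,1]$ with each end collapsed to a point and with the involution $[v,t]\mapsto[-v,-t]$, has index $i(M)+1$.
\end{itemize}
\end{prop}

\noindent
For a closed symmetric cone $V$ put $\ind V=i(V\setminus\{0\})$. By $(i)$, this is also the index of the unit sphere $M$ of $V$. Property $(ii)$ then reads
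\begin{equation}\label{susp}
\ind(V\times\R)=\ind V+1.
\end{equation}
Indeed, this is clear for $V=\{0\}$. Otherwise $[v,t]\mapsto((1-|t|)v,t)$ and $(v,t)\mapsto[v/\|v\|,\,t/\max\{\|v\|,|t|\}]$ are odd continuous maps between the suspension of $M$ and $(V\times\R)\setminus\{0\}$; the second is locally constant where $|t|>\|v\|$.

The variational eigenvalues of \cite{ILPS} are, for $k\ge1$,
\[\lambda_k=\inf\Big\{\sup_{u\in M}\frac{\|u\|^p}{\|u\|_p^p}\,:\,M\subset\partial B_1\text{ closed and symmetric},\ i(M)\ge k\Big\}.\]
They are finite and non-decreasing in $k$, and $\lambda_1=\inf_{u\ne0}\|u\|^p/\|u\|_p^p>0$. We let $\lambda_0$ denote any number below $\lambda_1$. For $\alpha\in\R$ set
\[Q_\alpha(u)=\|u\|^p-\alpha\|u\|_p^p,\qquad V_\alpha=\{Q_\alpha\le0\},\qquad W_\alpha=\{Q_\alpha\ge0\}.\]
These sets are closed symmetric cones, and $V_\alpha\cap W_\beta=\{0\}$ if $\alpha<\beta$.

\begin{lem}\label{cones}
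If $k\ge0$ and $\lambda_k<\alpha<\lambda_{k+1}$, then $\ind V_\alpha=k$. Moreover, $\lambda_k\to\infty$.
\end{lem}
\begin{proof}
For $k=0$ we have $V_\alpha=\{0\}$. For $k\ge1$, the set $M=V_\alpha\cap\partial B_1$ contains a set of index at least $k$ because $\alpha>\lambda_k$, and $i(M)\le k$ because $\alpha<\lambda_{k+1}$.

Now let $\alpha>\lambda_1$ be arbitrary. On $M$ we have $\|u\|_p\ge\alpha^{-1/p}$. By the compact embedding, finitely many open $L^p$-balls of radius $\alpha^{-1/p}$, with centers $u_1,\dots,u_n$, cover $M$. So the odd map $u\mapsto(\|u+u_j\|_p-\|u-u_j\|_p)_{j\le n}$ sends $M$ into $\R^n\setminus\{0\}$. Hence $i(M)\le n$ and $\lambda_{n+1}\ge\alpha$.
\end{proof}

\subsection{Deformations}
The unit sphere of an infinite-dimensional Banach space is contractible ({\sc Dugundji} \cite{D}). We also need the non-critical interval theorem (see {\sc Chang} \cite[Chapter I, Section 3]{C}).

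\begin{prop}\label{deform}
If $J\in C^1(X)$ satisfies {\bf PS} and has no critical value in $[a,b]$, then $J^a$ is a deformation retract of $J^b$.
\end{prop}

\noindent
In particular, if there is no critical value in $[a,\infty)$, then composing retractions $J^{a+n+1}\to J^{a+n}$, $n\ge0$, gives a retraction of $X$ onto $J^a$.

\section{$L^\infty$-Bounds}\label{bounds}

\noindent
Here the reaction is only assumed to be subcritical:
\begin{itemize}
\item[${\bf H}_3$] $f$ is a Carath\'eodory function with $|f(x,t)|\le a(1+|t|^{r-1})$ for all $t\in\R$, where $a>0$ and $1\le r<p^*_s$.
\end{itemize}
The next statement contains \cite[Theorem 3.1]{ILPS}, where the exponents are further restricted.

\begin{thm}\label{linfty}
Under ${\bf H}_3$ there are $K>0$ and $\alpha>1$, depending only on $s,p,\Omega,a,r$, such that all solutions of \eqref{prob} satisfy $\|u\|_\infty\le K(1+\|u\|_r^\alpha)$.
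\end{thm}

\noindent
It follows from a lemma, which is all that Section \ref{super} requires. The use of a differential inequality for truncations is classical, see {\sc Ladyzhenskaya \& Ural'tseva} \cite[Chapter 2, Lemma 5.1]{LU}.

\begin{lem}\label{small}
Given $p<r<p^*_s$ and $L>0$, there is $\eps>0$ with the following property. Let $T>0$, $u\in X$ and $A(u)=h\in L^{r'}(\Omega)$. If
\[|h|\le L|u|^{r-1}\ \text{ on }\{|u|>T\},\qquad\int_{\{|u|>T\}}|u|^r\dx\le\eps,\]
then $\|u\|_\infty\le2T$.
\end{lem}
\begin{proof}
The constants below do not depend on $u$, $T$, $\eps$. For $t\in[1,2]$ put
\[w=\sgn(u)(|u|-tT)^+,\qquad z(t)=T^{r-1}\|w\|_1.\]
The function $z$ is Lipschitz and non-increasing, $z(1)\le\eps$, and $-z'(t)=T^r|\{|u|>tT\}|$ for a.e.\ $t$. By the embedding, \eqref{test}, and $|u|\le2T+|w|$,
\[\|w\|_r^p\le C\langle A(u),w\rangle\le C\int_\Omega|u|^{r-1}|w|\dx\le Cz+C\|w\|_r^r.\]
Since $\|w\|_r^r\le\eps^{1-p/r}\|w\|_r^p$, for small $\eps$ the last term is absorbed, and $\|w\|_r\le Cz^{1/p}$. H\"older's inequality now gives
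\[z\le\|w\|_r(-z')^{1-1/r}\le Cz^{1/p}(-z')^{1-1/r}.\]
Suppose $z(2)>0$. Then $-z'\ge z^{\gamma}/C$ a.e.\ in $[1,2]$, with $\gamma=\frac{1-1/p}{1-1/r}<1$. Integrating, we get $\eps^{1-\gamma}\ge z(1)^{1-\gamma}\ge(1-\gamma)/C$, which fails for small $\eps$. So $z(2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linfty}]
Fix $\max\{p,r\}<\ell<m<p^*_s$. For $T\ge1$ we have $|f(x,u)|\le2a|u|^{\ell-1}$ on $\{|u|>T\}$, and $\int_{\{|u|>T\}}|u|^\ell\dx\le T^{\ell-m}\|u\|_m^m$. So Lemma \ref{small} applies with exponent $\ell$ and $T=1+(\|u\|_m^m/\eps)^{1/(m-\ell)}$. Finally, testing the equation with $u$ gives $\|u\|_m^p\le C\|u\|^p\le C(1+\|u\|_r^r)$.
\end{proof}

\section{$p$-Superlinear case}\label{super}

\noindent
Now $f(x,t)=\lambda|t|^{p-2}t+g(x,t)$ with $\lambda\in\R$, and the hypotheses are those of \cite{ILPS}:
\begin{itemize}
\item[${\bf H}_4$] $g$ is a Carath\'eodory function, with primitive $G(x,t)=\int_0^tg(x,\tau)\,{\rm d}\tau$, and there are $a,R>0$, $\mu>p$ and $r\in(p,p^*_s)$ such that
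\begin{itemize}
\item[$(i)$] $|g(x,t)|\le a(1+|t|^{r-1})$ for all $t\in\R$;
\item[$(ii)$] $0<\mu G(x,t)\le g(x,t)t$ for $|t|\ge R$;
\item[$(iii)$] $g(x,t)=o(|t|^{p-1})$ as $t\to0$, uniformly in $x$.
\end{itemize}
\end{itemize}

\begin{thm}[{\cite[Theorem 4.1]{ILPS}}]\label{main}
Under ${\bf H}_4$, problem \eqref{prob} has a non-zero solution in each of these cases:
\begin{itemize}
\item[$(i)$] $\lambda\notin\{\lambda_k:k\ge1\}$;
\item[$(ii)$] $\lambda\in\{\lambda_k:k\ge1\}$ and, for some $\delta>0$, $G(x,t)\ge0$ whenever $|t|\le\delta$;
\item[$(iii)$] $\lambda\in\{\lambda_k:k\ge1\}$ and, for some $\delta>0$, $G(x,t)\le0$ whenever $|t|\le\delta$.
\end{itemize}
\end{thm}

\noindent
We need two lemmas. The first is the usual description of $\Phi$ at infinity, which goes back to {\sc Wang} \cite{W} and corresponds to \cite[Lemma 4.2]{ILPS}. We avoid the uniform bound $G\ge C_0|t|^\mu-C_1$ used there, which need not hold for Carath\'eodory functions (see {\sc Mugnai} \cite{M}).

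\begin{lem}\label{infinity}
$\Phi$ satisfies {\bf PS}, and $\Phi^{-M}$ is contractible for all large $M$.
\end{lem}
\begin{proof}
By ${\bf H}_4(i),(ii)$, the functions $-G$, $\mu G-gt$ and $pG-gt$ are bounded above, and $G(x,t)\ge G(x,\pm R)|t/R|^\mu$ for $\pm t\ge R$. So $G(x,t)/|t|^p\to\infty$ as $|t|\to\infty$, and Fatou's lemma gives
\begin{equation}\label{fatou}
\frac{\Phi(u_n)}{\|u_n\|^p}\to-\infty\qquad\text{if $\|u_n\|\to\infty$ and $\frac{u_n}{\|u_n\|}\to v$ a.e., with $v\in X\setminus\{0\}$.}
\end{equation}
Let $\Phi(u_n)$ be bounded, $\Phi'(u_n)\to0$, and suppose $\|u_n\|\to\infty$. Along a subsequence, $u_n/\|u_n\|\to v\in X$ in $L^p(\Omega)$ and a.e. Dividing
\[\mu\Phi(u_n)-\langle\Phi'(u_n),u_n\rangle\ge\Big(\frac\mu p-1\Big)Q_\lambda(u_n)-C\]
by $\|u_n\|^p$, we find $1\le\lambda\|v\|_p^p$. Thus $v\ne0$, and \eqref{fatou} contradicts the boundedness of $\Phi(u_n)$. By Lemma \ref{bps}, {\bf PS} holds.

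Next, $\langle\Phi'(u),u\rangle-p\Phi(u)\le C$ on $X$. Hence, for large $M$ and all $u\in\partial B_1$, the function $t\mapsto t^{-p}(\Phi(tu)+M)$ has negative derivative on $(0,\infty)$. By \eqref{fatou} it runs from $+\infty$ to $-\infty$, so it has a single zero $t(u)$, which is continuous in $u$. Therefore $\Phi^{-M}=\{tu:u\in\partial B_1,\ t\ge t(u)\}$ is homeomorphic to the contractible space $\partial B_1\times[1,\infty)$.
\end{proof}

\noindent
The second lemma is a linking property of the type introduced by {\sc Frigon} \cite{F}. For cones, properties of this kind were obtained in \cite[Theorems 2.7, 2.8]{DL} by cohomological computations. We prove the one we need by writing down an odd map.

\begin{lem}\label{link}
Let $k\ge0$, $\lambda_k<\alpha<\beta<\lambda_{k+1}$, $\rho>0$, and
\[D=V_\alpha\cap B_\rho,\quad S=V_\alpha\cap\partial B_\rho,\quad D'=W_\beta\cap B_{2\rho},\quad S'=W_\beta\cap\partial B_{2\rho}.\]
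There is no continuous map $H:D\times[0,1]\to X\setminus S'$ such that $H(v,\tau)=v$ whenever $\tau=0$ or $v\in S$, and $H(v,1)\notin D'$ for all $v\in D$.
\end{lem}
\begin{proof}
Suppose $H$ exists. Since $H(v,0)=v$, setting $H(v,\tau)=-H(-v,-\tau)$ for $\tau<0$ extends it to an odd continuous map on $D\times[-1,1]$. The extension still avoids $S'$, equals $v$ for $v\in S$, and avoids $D'$ for $|\tau|=1$. On the set
\[\Sigma=\big\{(v,t,\tau)\in V_\alpha\times\R^2:\max\{\|v\|/\rho,|t|,|\tau|\}=1\big\}\]
define, with $u=H(v,\tau)$,
\[\Theta(v,t,\tau)=\Big(Q_\beta(u)^-\,u,\ \ t-\sgn(\tau)\big(\|u\|/\rho-1\big)^+\Big)\in V_\beta\times\R.\]
This map is odd. It is continuous because $\|u\|\le\rho$ when $\tau=0$. By Lemma \ref{cones} and \eqref{susp}, we have $i(\Sigma)=k+2$ and $\ind(V_\beta\times\R)=k+1$. So $\Theta$ has a zero, by Proposition \ref{index}$(i)$.

At this zero, $u\in W_\beta$ and $(\|u\|/\rho-1)^+=|t|\le1$. Thus $u\in D'$, which forces $|\tau|<1$. Since $u\notin S'$, also $|t|<1$. Hence $\|v\|=\rho$, and $v=u\in V_\alpha\cap W_\beta=\{0\}$, a contradiction.
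\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda_0<\min\{\lambda,\lambda_1\}$. In the three cases we can choose $k\ge0$ with, respectively, $\lambda_k<\lambda<\lambda_{k+1}$, $\lambda_k=\lambda<\lambda_{k+1}$, and $\lambda_k<\lambda=\lambda_{k+1}$. By ${\bf H}_4(iii)$ and the sign conditions, in every case there is $\delta>0$ such that
\begin{equation}\label{between}
\lambda_k|t|^p\le\lambda|t|^p+pG(x,t)\le\lambda_{k+1}|t|^p\qquad\text{for }|t|\le\delta.
\end{equation}
Suppose that $K(\Phi)=\{0\}$.

\vskip4pt
\noindent
{\em Step 1: cutting off the large values of $u$.}
Fix $\chi\in C^1(\R,[0,1])$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. The function $G_1(x,t)=(1-\chi(t/\delta))G(x,t)$ and its $t$-derivative $g_1$ vanish for $|t|\le\delta/2$. So ${\bf H}_4(i)$ gives $|G_1|\le C|t|^r$ and $|g_1|\le C|t|^{r-1}$. For $\eps>0$ set
\[E(u)=\Phi(u)+\chi\Big(\frac{\|u\|_r^r}{\eps}\Big)\int_\Omega G_1(x,u)\dx,\qquad U=\{u\in X:\|u\|_r^r\le\eps\}.\]
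Outside the closed set $U$ we have $E=\Phi$. On $U$, both $E$ and $\Phi$ differ from $\|u\|^p/p$ by a bounded amount. Hence $E$ satisfies {\bf PS}, by Lemmas \ref{infinity} and \ref{bps}.

A critical point $u\in U$ of $E$ solves $A(u)=h$, where
\[h=f(x,u)-\chi\Big(\frac{\|u\|_r^r}{\eps}\Big)g_1(x,u)-r\chi'\Big(\frac{\|u\|_r^r}{\eps}\Big)\Big(\frac1\eps\int_\Omega G_1(x,u)\dx\Big)|u|^{r-2}u.\]
The integral has modulus at most $C\eps$. Thus $|h|\le L|u|^{r-1}$ on $\{|u|>\delta/4\}$, with $L$ independent of $\eps$. We fix $\eps$ as given by Lemma \ref{small} for this $L$. Then $\|u\|_\infty\le\delta/2$, so $h=f(x,u)$ and $u\in K(\Phi)$. This shows that $K(E)=\{0\}$.

Choose $\rho>0$ such that $\|u\|_r^r\le\eps/2$ on $B_{3\rho}$. On this ball,
\[pE(u)=\|u\|^p-\int_\Omega\big(\lambda|u|^p+p\chi(u/\delta)G(x,u)\big)\dx.\]
Since $0\le\chi\le1$ and $\lambda_k\le\lambda\le\lambda_{k+1}$, \eqref{between} yields
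\begin{equation}\label{sandwich}
Q_{\lambda_{k+1}}\le pE\le Q_{\lambda_k}\qquad\text{on }B_{3\rho}.
\end{equation}

\vskip4pt
\noindent
{\em Step 2: making the signs strict.}
Fix a positive $m\in(\lambda_k,\lambda_{k+1})$, and $\psi\in C^1(\R,[0,1])$ equal to $1$ on $[\rho,2\rho]$ and to $0$ outside $(\rho/2,3\rho)$. Set
\[J(u)=E(u)+\frac\sigma p\,\psi(\|u\|)\,Q_m(u).\]
On the annulus $\rho/2\le\|u\|\le3\rho$, the norm of $E'$ is bounded away from $0$ by Lemma \ref{bps}, while that of $J'-E'$ is at most $C\sigma$. Elsewhere $J=E$. So we can fix $\sigma>0$ such that $J$ satisfies {\bf PS} and $K(J)=\{0\}$.

Let $\lambda_k<\alpha<m<\beta<\lambda_{k+1}$, and let $D,S,D',S'$ be as in Lemma \ref{link}. We claim that $\alpha$, $\beta$ and $c>0$ can be chosen so that
\begin{equation}\label{geometry}
J\le c\ \text{ on }D,\qquad J\le-c\ \text{ on }S,\qquad J>-c\ \text{ on }D',\qquad J>c\ \text{ on }S'.
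\end{equation}
Since $\|u\|_p^p\le\|u\|^p/\beta$ on $W_\beta$, \eqref{sandwich} gives
\[\frac{pJ}{(2\rho)^p}\ge1-\frac{\lambda_{k+1}}\beta\ \text{ on }D',\qquad\frac{pJ}{(2\rho)^p}\ge1-\frac{\lambda_{k+1}}\beta+\sigma\Big(1-\frac m\beta\Big)\ \text{ on }S'.\]
As $\beta\nearrow\lambda_{k+1}$, the first bound tends to $0$ and the second to a positive number. If $k\ge1$, then likewise
\[\frac{pJ}{\rho^p}\le1-\frac{\lambda_k}\alpha\ \text{ on }D,\qquad\frac{pJ}{\rho^p}\le1-\frac{\lambda_k}\alpha+\sigma\Big(1-\frac m\alpha\Big)\ \text{ on }S.\]
As $\alpha\searrow\lambda_k$, the first bound tends to $0$ and the second to a negative number. If $k=0$, then $D=\{0\}$, $J(0)=0$ and $S=\emptyset$. This proves the claim.

\vskip4pt
\noindent
{\em Step 3: the forbidden homotopy.}
The functionals $J$ and $\Phi$ agree outside $U$ and are bounded below on $U$, so $J^{-M}=\Phi^{-M}$ for large $M$. By Lemma \ref{infinity} and Proposition \ref{deform}, the set $J^{-c}$ is contractible and there is a retraction $\pi:X\to J^c$.

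Consequently the inclusion $S\subset J^{-c}$ extends to a continuous map $\varphi:D\to J^{-c}$. Explicitly, if $\Gamma$ is a homotopy in $J^{-c}$ from the identity to a constant $e$, take $\varphi(v)=\Gamma(\rho v/\|v\|,\,2-2\|v\|/\rho)$ for $\|v\|\ge\rho/2$, and $\varphi(v)=e$ otherwise. Now put
\[H(v,\tau)=\pi\big((1-\tau)v+\tau\varphi(v)\big).\]
By \eqref{geometry}, $H$ avoids $S'$, it equals $v$ when $\tau=0$ or $v\in S$, and $H(v,1)=\varphi(v)\notin D'$. This contradicts Lemma \ref{link}.
\end{proof}

\section{Multiplicity in the coercive case}\label{coercive}

\noindent
In \cite[Theorem 5.3]{ILPS}, three solutions are found through the Morse identity, assuming a boundary regularity property. That property has since been established, see the survey of {\sc Iannizzotto} \cite{I}. We show that neither tool is needed. We assume:
\begin{itemize}
\item[${\bf H}_5$] $f$ satisfies ${\bf H}_3$ (with $r>p$, which is no restriction) and, uniformly in $x$,
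\begin{itemize}
\item[$(i)$] $f(x,t)=b|t|^{q-2}t+o(|t|^{p-1})$ as $t\to0$, where $b>0$ and $1<q<p$;
\item[$(ii)$] $\limsup_{|t|\to\infty}pF(x,t)/|t|^p<\lambda_1$.
\end{itemize}
\end{itemize}
These are the hypotheses on $f$ in \cite[Section 5]{ILPS}, where the range of $q$ is implicit, without the condition $f(x,t)t\ge0$.

\begin{thm}\label{three}
Under ${\bf H}_5$, problem \eqref{prob} has at least three non-zero solutions.
\end{thm}

\noindent
Regularity is replaced by the nonlocal interaction between $u^+$ and $u^-$.

\begin{lem}\label{pos}
If $u_0\in X\setminus\{0\}$ and $u_0\ge0$, then $\Phi(u)\ge\Phi(u^+)$ for all $u$ near $u_0$ in $X$.
\end{lem}
\begin{proof}
We have $|u(x)-u(y)|=\xi+\eta$, where $\xi=|u^+(x)-u^+(y)|$ and $\eta=|u^-(x)-u^-(y)|$. The difference $(\xi+\eta)^p-\xi^p$ is at least $\eta^p$ and at least $p\xi^{p-1}\eta$, hence at least their mean. Integrating, and keeping in the mixed term only the pairs with $u(x)>0>u(y)$, we get
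\[\frac{\|u\|^p-\|u^+\|^p}{p}\ge\frac{\|u^-\|^p}{2p}+\frac{\int_\Omega(u^+)^{p-1}\dx}{2\,{\rm diam}(\Omega)^{N+sp}}\,\|u^-\|_1.\]
Near $u_0$, the coefficient of $\|u^-\|_1$ exceeds some $c>0$. By ${\bf H}_3$ and ${\bf H}_5(i)$ we have $F(x,t)\le c|t|+C|t|^r$. Therefore
\[\Phi(u)-\Phi(u^+)\ge\frac{\|u^-\|^p}{2p}-C\|u^-\|_r^r.\]
This is non-negative near $u_0$, because $r>p$ and $\|u^-\|_r\le\|u-u_0\|_r$.
\end{proof}

\noindent
The rest is a standard construction of a path of negative energy (compare {\sc Cuesta, de Figueiredo \& Gossez} \cite{CFG}). We use the mountain pass theorem of {\sc Pucci \& Serrin} \cite{PS}: if a $C^1$ functional satisfies {\bf PS} and has two distinct local minimizers, then it has a third critical point at the minimax level of the paths joining them.

\begin{proof}[Proof of Theorem \ref{three}]
Let $\Phi_\pm(u)=\|u\|^p/p-\int_\Omega F(x,\pm u^\pm)\dx$. The functionals $\Phi$ and $\Phi_\pm$ are $C^1$, sequentially weakly lower semicontinuous, and coercive by ${\bf H}_5(ii)$. They satisfy {\bf PS} by Lemma \ref{bps}. Testing with $u^\mp$ and using \eqref{test}, we see that a critical point $u$ of $\Phi_\pm$ satisfies $\pm u\ge0$, so it lies in $K(\Phi)$.

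Fix a two-dimensional subspace of $X$ containing a non-negative, non-zero function. Since $F(x,t)\ge|t|^q/C-C|t|^r$ and $q<p$, we have $\Phi<0$ on a small circle about $0$ in this subspace. Let $\phi\ge0$ lie on this circle. Then $\Phi_\pm(\pm\phi)<0$, so $\Phi_\pm$ has a global minimizer $u_\pm\ne0$. By Lemma \ref{pos}, near $u_+$ we have $\Phi(u)\ge\Phi_+(u^+)\ge\Phi(u_+)$. Thus $u_+$, and likewise $u_-$, is a local minimizer of $\Phi$.

Suppose that $K(\Phi)=\{0,u_+,u_-\}$. The functional $\Phi_+$ vanishes on the boundary of each component of the open set $\{\Phi_+<0\}$. By Ekeland's principle on the closure and {\bf PS}, each component contains a critical point of $\Phi_+$, which must be $u_+$. So a path in $\{\Phi_+<0\}$ joins $u_+$ to $\phi$. The map $u\mapsto u^+$ is continuous on $X$ and $\Phi(u^+)\le\Phi_+(u)$, so taking positive parts gives such a path in $\{\Phi<0\}$. In the same way we join $u_-$ to $-\phi$, and the circle joins $\phi$ to $-\phi$. The mountain pass level between $u_+$ and $u_-$ is therefore negative. It yields a critical point different from $0$, $u_+$ and $u_-$, a contradiction.
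\end{proof}

\end{document}
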